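# An existence theorem for chromatic towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chromatic convergence recovers a finite $p$-local spectrum from its tower of $E(n)$-localizations. We determine which towers arise. At every prime, a compatible tower of dualizable $E(n)$-local spectra $X_n$ comes from a finite spectrum if and only if the dimensions of $K(n)_*X_n$ are bounded. After $p$-completion, the same holds when all heights below a given one are discarded. It follows that the inverse limit of the $E(n)$-local Picard groups is $\mathbb Z$. We also construct uncountably many dualizable towers with contractible limit, which answers the questions of Gutiérrez and Roitzheim on categorified chromatic convergence in the negative.

## 1. Introduction

Fix a prime $p$. Let $\mathrm{Sp}$ be the $\infty$-category of $p$-local spectra, with unit $S$ and smash product $\otimes$. A spectrum is *finite* if it lies in the thick subcategory generated by $S$, and *$e$-connective* if its homotopy vanishes below degree $e$. Let $L_n$ be $E(n)$-localization, which is smashing [R2, Theorem 7.5.6].

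A *chromatic tower* is a tower $X=(\cdots\to X_1\to X_0)$ in which $X_n$ is $E(n)$-local and $X_{n+1}\to X_n$ is an $E(n)$-equivalence. These form the symmetric monoidal $\infty$-category $\mathcal T=\lim_n L_n\mathrm{Sp}$, and there is an adjunction
$$c:\mathrm{Sp}\rightleftarrows \mathcal T:\lim ,\qquad cY=(L_nY)_n .$$
A spectrum $Y$ is *chromatically complete* if the unit $Y\to\lim cY$ is an equivalence.

Call $X$ *perfect* if each $X_n$ lies in the thick subcategory generated by $L_nS$. Equivalently, each $X_n$ is compact, or dualizable, in $L_n\mathrm{Sp}$. Put
$$r_n(X)=\dim_{K(n)_*}K(n)_*X_n .$$

### Previous results

Hopkins and Ravenel proved that finite spectra are chromatically complete [R2, Theorem 7.5.7].

Gutiérrez and Roitzheim [GR] categorified this using a model category $\mathrm{Chrom}(\mathrm{Sp})$. It is obtained from the injective model structure on towers in two steps: a left localization making the $n$-th term $E(n)$-local, and a right localization onto the compatible towers. It therefore presents $\mathcal T$. They call $X$ *finitary* if $\lim X$ is finite. Their chromatic theorem [GR, Theorem 2.12] gives an adjunction between finite spectra and finitary towers whose unit is an equivalence. They leave two questions open:

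1. Is this adjunction an equivalence?
2. Does $\lim$ detect equivalences of chromatic towers? Equivalently, do the towers $cY$ detect them? See [GR, Remark 2.10].

Barthel [B] extended chromatic convergence to connective spectra whose $BP$-homology has finite projective dimension. There are algebraic versions due to Goerss [G] and Barthel–Heard [BH]. Hovey [Ho] showed that the $p$-completion of a finite spectrum is local for any infinite wedge of Morava $K$-theories. All these results start from a global object and recover it from its localizations. I know of no earlier characterization of the towers that come from finite spectra.

For invertible objects, Hovey and Sadofsky [HSa] proved that $\operatorname{Pic}(L_n\mathrm{Sp})=\mathbb Z$ when $2p-2>n^2+n$, and that $\operatorname{Pic}(L_1\mathrm{Sp})=\mathbb Z\oplus\mathbb Z/2$ when $p=2$. At a fixed prime, the first result covers only finitely many heights.

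### New results

**Theorem A.** *For a chromatic tower $X$, the following are equivalent.*

* (a) *$X\simeq cY$ for a finite spectrum $Y$.*
* (b) *$X$ is perfect and $\sup_n r_n(X)<\infty$.*
* (c) *$X$ is perfect, and the projective dimension of $v_n^{-1}MU_*X_n$ over $v_n^{-1}\pi_*MU_{(p)}$ is bounded independently of $n$.*

*Consequently $c$ is a symmetric monoidal equivalence, with inverse $\lim$, from finite $p$-local spectra to perfect towers of bounded rank.*

This replaces the adjunction of [GR] by an equivalence, with a target defined by conditions on the stages $X_n$ alone. Finiteness of the limit becomes a conclusion. Perfection cannot be omitted, as the tower $X_n=H\mathbb Q$ shows. The next theorem shows that boundedness cannot be omitted either, even for finitary towers.

**Theorem B.** *Let $Y,Y'$ be finite spectra and $m\ge0$. There is a perfect tower $X$ with*
$$\lim X\simeq Y\qquad\text{and}\qquad X_m\simeq L_mY'$$
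*if and only if $H_*(Y;\mathbb Q)\cong H_*(Y';\mathbb Q)$. In that case there are uncountably many inequivalent such towers.*

*Moreover, for every unbounded function $f:\mathbb N\to\mathbb N$ there is a nonzero perfect tower $X$ with $\lim X=0$ and $r_n(X)\le f(n)$ for infinitely many $n$.*

A nonzero tower with zero limit is finitary and receives no nonzero map from any $cY$. So both questions of [GR] have negative answers. Since there are only countably many finite spectra, the two categories in Question 1 are not even abstractly equivalent.

For $0\le h\le n$, let $L_{h,n}$ be localization at $K(h)\vee\dots\vee K(n)$. Let $\mathrm{Sp}_{h,n}$ be the category of local spectra with the localized smash product, studied by Heard [He]. Thus $\mathrm{Sp}_{0,n}=L_n\mathrm{Sp}$.

**Theorem C.** *Let $h\ge1$. The functor $Y\mapsto(L_{h,n}Y)_{n\ge h}$ is an equivalence from the thick subcategory of $\mathrm{Sp}$ generated by $S^\wedge_p$ to the full subcategory of $\lim_n\mathrm{Sp}_{h,n}$ consisting of the towers $X$ with each $X_n$ dualizable in $\mathrm{Sp}_{h,n}$ and $\sup_n r_n(X)<\infty$.*

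**Corollary D.** *For every prime $p$ and every $h\ge 0$, the spheres give an isomorphism*
$$\mathbb Z\cong\lim_n\operatorname{Pic}(\mathrm{Sp}_{h,n}).$$
*In particular, $\lim_n\operatorname{Pic}(L_n\mathrm{Sp})=\mathbb Z$.*

### Method

Bounded ranks are constant from some height $N$ on. The $MU/I_N$-homology of the tower is then a vector bundle on an open subset of an infinite-dimensional affine space. We show that this bundle is free (§§3–4). We then pass from $MU/I_N$ to $MU$ (§5) and from $MU$ to the sphere (§6).

The freeness statement is in the spirit of the Babylonian tower theorems of Barth–Van de Ven [BV], Tyurin and Sato for bundles on infinite projective space. Lemma 4.1 and the monotonicity in Lemma 4.2 adapt results of Johnson–Wilson [JW] and Ravenel [R1] on finite spectra. The induction in Lemma 4.2 follows the pattern of Landweber's exact functor theorem.

## 2. Modules over $MU$

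Let $R=MU_{(p)}$, an $E_\infty$-ring. Write $R_*=\mathbb Z_{(p)}[x_1,x_2,\dots]$ with $|x_i|=2i$ and $v_i=x_{p^i-1}$. Put
$$v_0=p,\qquad I_j=(v_0,\dots,v_{j-1}),\qquad A_j=R_*/I_j .$$
We use the standard generators. Thus $I_j$ is invariant, $v_j$ is invariant modulo $I_j$, and for $j\ge1$ the spectrum $K(j)$ is obtained from $R[v_j^{-1}]$ by coning off $p$ and all the other variables [EKMM, Chapter V].

For a sequence $a=(a_1,\dots,a_k)$ we write $M/a=M\otimes_RR/a_1\otimes_R\dots\otimes_RR/a_k$. This defines $M/I_j$. An $R$-module is *free* if it is a sum of shifts of $R$. It is *perfect* if it lies in the thick subcategory generated by $R$, or equivalently is dualizable.

A finitely presented module over $A_j$ or $A_j[v_n^{-1}]$ is extended from a noetherian subring involving finitely many variables, over which the whole ring is free. In particular these rings are coherent. Their finitely presented graded modules have finite resolutions by finitely generated graded projectives.

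**Lemma 2.1.** *Let $R'$ be an $E_\infty$-ring whose homotopy is a domain concentrated in even degrees. Let $a$ be a finite sequence of nonzero homogeneous elements.*

1. *Each $a_i$ acts nullhomotopically on $M/a$, for every $R'$-module $M$.*
2. *If each $a_i$ acts nullhomotopically on $Q$, then $Q\to Q/a$ has a retraction, and every class in $\pi_dQ$ extends to a map $\Sigma^dR'/a\to Q$.*
3. *If $a$ and $a'$ are regular sequences generating the same ideal, then $R'/a\simeq R'/a'$.*

*Proof.* Multiplication by $a_i$ on $R'/a_i$ vanishes on the bottom cell. It therefore comes from $\pi_{2|a_i|+1}(R'/a_i)=0$, which proves (1).

In (2), each $Q\to Q/a_i$ has a retraction, and these compose to a retraction $Q/a\to Q$. Given $\Sigma^dR'\to Q$, reduce it modulo $a$ and compose with this retraction.

For (3), the elements acting nullhomotopically on $R'/a'$ form an ideal, which contains $a$. By (2), the class $1$ extends to a map $R'/a\to R'/a'$. This is an isomorphism on homotopy. ∎

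We use the standard description of $L_n$ on $R$-modules ([GM]; see also [R2, Chapter 8]). The module $M[v_i^{-1}]$ is $E(i)$-local, and $M$ is $E(n)$-acyclic exactly when $M[v_i^{-1}]=0$ for $0\le i\le n$. Writing $v_J=\prod_{i\in J}v_i$, we have
$$L_nM\simeq\lim_{\emptyset\ne J\subseteq\{0,\dots,n\}}M[v_J^{-1}].\tag{2.1}$$
Equivalently, the fiber $C_nM$ of $M\to L_nM$ is the tensor product over $R$ of $M$ with the modules $\operatorname{fib}(R\to R[v_i^{-1}])$, $0\le i\le n$.

**Lemma 2.2.** *If $M/I_N=0$ with $N\geq1$, then $M$ is $E(N-1)$-local, and hence chromatically complete. Every module in the thick subcategory generated by the free $R$-modules is chromatically complete.*

*Proof.* The module $C_{N-1}M$ is a colimit of shifts of the modules $M/(v_0^a,\dots,v_{N-1}^a)$. Each of these is a finite extension of shifts of $M/I_N$. This proves the first claim.

If $F$ is free, then $\pi_*C_nF$ is a shift of $F_*/(v_0^\infty,\dots,v_n^\infty)$, on which $v_{n+1}$ acts injectively. The fiber sequence $C_{n+1}F\to C_nF\to C_nF[v_{n+1}^{-1}]$ shows that its first map is zero on homotopy. Hence $\lim C_nF=0$. Finally, chromatic completeness is a thick condition. ∎

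## 3. Extending sheaves from the finite height locus

Fix $j\ge0$ and let $A=A_j$. In $\operatorname{Spec}A$, consider the open subsets
$$U_n=D(v_j)\cup\dots\cup D(v_n),\qquad U=\bigcup_{n\ge j}U_n .$$
A *graded sheaf* $\mathcal F$ on $U$ will mean a quasi-coherent sheaf given by graded $A[v_i^{-1}]$-modules $F_i$, $i\ge j$, with degree-preserving gluing isomorphisms.

For example, let $(Q_n)$ be a chromatic tower of $R$-modules whose homotopy groups are killed by $I_j$. The module $F_i=\pi_*Q_n[v_i^{-1}]$ is independent of $n\ge i$, and these modules form a graded sheaf.

**Lemma 3.1.** *Suppose that every $F_i$ is finitely presented of projective dimension at most $d$, with $d$ independent of $i$. Then $\mathcal F\cong\widetilde G|_U$ for a finitely presented graded $A$-module $G$. If $d=0$ and $j\ge1$, then $G$ is free on a finite homogeneous basis.*

*Proof.* Put $m=j+d+1$ and $G=\Gamma(U_m,\mathcal F)$.

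For $i>m$, the sequence $v_j,\dots,v_m$ is regular of length $d+2$ on $A[v_i^{-1}]$. Its local cohomology, computed by the stable Koszul complex, therefore vanishes below degree $d+2$ on projective modules. By dimension shifting, it vanishes on $F_i$ in degrees $0$ and $1$. This says that the restriction map
$$F_i\longrightarrow\Gamma(D(v_i)\cap U_m,\mathcal F)=G[v_i^{-1}]$$
is an isomorphism. The same is trivially true for $j\le i\le m$. These maps respect the gluing, so $\mathcal F\cong\widetilde G|_U$.

The finitely many modules $F_j,\dots,F_m$ and their gluing isomorphisms are defined over a polynomial subring $A'\subset A$ on finitely many of the variables, with $v_j,\dots,v_m\in A'$. The module $G$ is the kernel of the first map in their Čech complex. By flat base change, $G=A\otimes_{A'}G'$ for a graded $A'$-module $G'$.

Choose $i$ so large that $v_i\notin A'$. Then $A[v_i^{-1}]$ is a nonzero free $A'$-module, and
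$$F_i\cong A[v_i^{-1}]\otimes_{A'}G'.$$
By faithfully flat descent, $G'$ is finitely presented, and it is projective if $d=0$. The same then holds for $G$. For $j\ge1$, the ring $A$ is a connected graded $\mathbb F_p$-algebra, so its finitely generated graded projective modules are free. ∎

## 4. Bounded rank forces freeness modulo $I_N$

Let $X$ be a perfect tower, and write $r_n=r_n(X)$. For $1\le j\le n$, put
$$H_{j,n}=\pi_*\big((R\otimes X_n)/I_j\big)[v_n^{-1}].$$
The module $(R\otimes X_n)[v_n^{-1}]$ lies in the thick subcategory generated by $R[v_n^{-1}]$. By coherence and Lemma 2.1, $H_{j,n}$ is a finitely presented $A_j[v_n^{-1}]$-module. Also
$$H_{j,n}[v_j^{-1}]\cong H_{j,j}[v_n^{-1}].\tag{4.1}$$

**Lemma 4.1.** *The module $H=H_{j,j}$ is projective of constant rank $r_j$ over $B=A_j[v_j^{-1}]$.*

*Proof.* Let $\eta_L,\eta_R:R\to R\otimes R$ be the two units. Both are flat on homotopy. The images of $(v_0,\dots,v_{j-1})$ under them are regular sequences generating the same ideal. By Lemma 2.1(3), the two quotient $(R\otimes R)$-modules are equivalent.

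Smash this equivalence with $X_j$, take homotopy, and invert $v_j$, which is invariant modulo $I_j$. We obtain an isomorphism
$$\eta_L^*H\cong\eta_R^*H$$
of modules over $\Gamma=(R_*R/I_j)[v_j^{-1}]=B[b_1,b_2,\dots]$. Here $\eta_L$ is the inclusion of coefficients and $|b_i|=2i$.

Let $\mathfrak a\subseteq B$ be a Fitting ideal of $H$. It is homogeneous. Since Fitting ideals commute with base change, $\eta_L(\mathfrak a)\Gamma=\eta_R(\mathfrak a)\Gamma$.

Suppose $\mathfrak a\ne0$, and choose a nonzero homogeneous $y\in\mathfrak a\cap A_j$ of least degree. All coefficients of $\eta_R(y)\in A_j[b_1,b_2,\dots]$ lie in $\mathfrak a\cap A_j$. The constant coefficient is $y$. The others have smaller degree, so they vanish. Thus $y$ is primitive. By the theorem of Landweber and Morava [L], the primitives of $R_*/I_j$ are $\mathbb F_p[v_j]$. So $y$ is a unit in $B$.

Every Fitting ideal of $H$ is therefore $0$ or $B$, which means that $H$ is projective of constant rank. The variables of $A_j$ other than $v_j$ then act as a regular sequence on $H$. Coning them off gives $K(j)_*X_j\cong K(j)_*\otimes_BH$, so the rank is $r_j$. ∎

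**Lemma 4.2.** *We have $r_j\le r_{j+1}$ for $j\ge1$. If $r_j=r_{j+1}=\dots=r_n$, then $H_{j,n}$ is projective over $A_j[v_n^{-1}]$.*

*Proof.* For $j<n$, put $\Lambda=A_j[v_n^{-1}]$, $v=v_j$, $H=H_{j,n}$ and $H'=H_{j+1,n}$. We ignore gradings. There is an exact sequence of $\Lambda/v$-modules
$$0\to H/vH\to H'\to\ker(v:H\to H)\to0 .\tag{4.2}$$
By (4.1) and Lemma 4.1, $H[v^{-1}]$ is projective of rank $r_j$, and $H'$ has generic rank $r_{j+1}$ over the domain $\Lambda/v$.

The localization $\Lambda_{(v)}$ is a discrete valuation ring. So $H_{(v)}$ is the sum of a free module of rank $r_j$ and some number $t$ of nonzero cyclic torsion modules. Localizing (4.2) gives
$$r_{j+1}=r_j+2t .$$
This proves the first claim.

We prove the second by descending induction on $j$. The case $j=n$ is Lemma 4.1. For the inductive step, we know that $t=0$ and that $H'$ is projective over $\Lambda/v$.

Let $D\subseteq H$ be the $v$-power torsion. It is killed by a fixed power of $v$, because $H$ is extended from a finitely generated module over a noetherian subring. Since $H/D$ has no $v$-torsion, $D/vD$ embeds in $H/vH$, and hence in $H'$. So $D/vD$ is torsion-free over $\Lambda/v$. Its generic rank is $t=0$, so it vanishes. Therefore $D=vD=v^2D=\dots=0$.

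Thus $v$ is injective on $H$, and $H/vH\cong H'$. For a prime $\mathfrak q$ containing $v$, with residue field $\kappa$, we get
$$\operatorname{Tor}_1^\Lambda(H,\kappa)=\operatorname{Tor}_1^{\Lambda/v}(H',\kappa)=0 .$$
As $H$ is finitely presented, $H_{\mathfrak q}$ is free. At primes not containing $v$, it is free because $H[v^{-1}]$ is projective. Hence $H$ is projective. ∎

**Proposition 4.3.** *Suppose $\sup r_n<\infty$. There are $N\ge1$, a finite sum $P$ of shifts of $R/I_N$, and an equivalence of towers of $R$-modules*
$$cP\simeq(R\otimes X)/I_N .$$

*Proof.* By Lemma 4.2, we can choose $N\ge1$ with $r_n$ constant for $n\ge N$. Put $Q_n=(R\otimes X_n)/I_N$. The associated graded sheaf has $F_i=H_{N,i}$, which is projective by Lemma 4.2. Lemma 3.1 gives a finitely generated free graded $A_N$-module $G$ and compatible isomorphisms
$$\pi_*Q_n[v_J^{-1}]\cong G[v_J^{-1}],\qquad\emptyset\ne J\subseteq\{N,\dots,n\}.$$

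Since $Q_n[v_i^{-1}]=0$ for $i<N$, formula (2.1) expresses $Q_n$ as the limit of these localizations. Filtering by $s=|J|-1$ gives the Čech spectral sequence
$$E_2^{s,*}(n)=H^s(U_n,\widetilde G)\Longrightarrow\pi_{*-s}Q_n,\qquad0\le s\le n-N .$$

Take $n\ge N+2$. The sequence $v_N,\dots,v_n$ is regular on $A_N$ and $G$ is free. So $E_2^{0,*}(n)=G$, and $E_2^{s,*}(n)=0$ for $0<s<n-N$. The only possible differential is $d_{n-N}$, starting on $G$.

The map $Q_{n+1}\to Q_n$ is induced by restricting to the subsets $J$ that do not contain $n+1$. It therefore induces a map of spectral sequences, which is the identity on $G$. Since $E_2^{n-N,*}(n+1)=0$, naturality shows that $d_{n-N}$ vanishes for $Q_n$. We obtain compatible exact sequences
$$0\to D_n\to\pi_*Q_n\to G\to0,$$
where $D_n$ consists of the classes of filtration at least $n-N$.

The map $D_{n+1}\to D_n$ is zero, because $\pi_*Q_n$ has no nonzero classes of filtration $n+1-N$. Hence $\lim\pi_*Q_n\cong G$. By the Milnor sequence, a homogeneous basis of $G$ lifts to $\pi_*\lim Q_n$.

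Now $\lim Q_n\simeq(\lim_n R\otimes X_n)/I_N$. By Lemma 2.1, the lifted basis extends to a map $P\to\lim Q_n$, where $P$ is a sum of shifts of $R/I_N$ with $\pi_*P=G$. The composite $P\to Q_n$ is an equivalence after inverting any $v_i$ with $i\le n$. For $i\ge N$ this holds by construction, and for $i<N$ both sides vanish. So $L_nP\simeq Q_n$, compatibly in $n$. ∎

## 5. From $R/I_N$ to $R$

Fix $N\ge1$. The next lemma makes no connectivity assumption on $M$.

**Lemma 5.1.** *If $M$ is an $R$-module and $M/I_N$ is perfect, then $M$ is chromatically complete.*

*Proof.* Let $k=R/(p,x_1,x_2,\dots)\simeq H\mathbb F_p$, and put $\delta(M)=\dim_{\mathbb F_p}\pi_*(k\otimes_RM)$. By Lemma 2.1, $k\otimes_RM$ is a retract of $k\otimes_RM/I_N$. So the hypothesis implies that $M/I_N$ is bounded below and $\delta(M)<\infty$. We prove completeness under these two conditions, by induction on $\delta(M)$.

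Consider the derived completion
$$\widehat M=\lim_aM/(v_0^a,\dots,v_{N-1}^a).$$
The map $M\to\widehat M$ is an equivalence modulo $I_N$ [GM]. Thus $\delta(\widehat M)=\delta(M)$, and the cofiber is chromatically complete by Lemma 2.2. It suffices to treat $\widehat M$.

If $M/I_N=0$, Lemma 2.2 applies. Otherwise, let $e$ be the least degree with $\pi_e(M/I_N)\ne0$. The fibers of the transition maps in the tower defining $\widehat M$ are finite extensions of nonnegative suspensions of $M/I_N$. They are $e$-connective, so the transition maps are onto on $\pi_e$. Hence
$$\pi_e\widehat M\longrightarrow\pi_e(M/I_N)\cong\pi_e(k\otimes_RM)$$
is onto. The isomorphism holds because the remaining variables have positive degree.

In particular $\delta(M)>0$, and some map $\Sigma^eR\to\widehat M$ is nonzero on $\pi_*(k\otimes_R-)$. Its cofiber satisfies the two conditions with $\delta$ smaller by one. That cofiber is chromatically complete by induction, and $R$ is so by Lemma 2.2. Hence so is $\widehat M$. ∎

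Let $\mathcal T_R=\lim_n\mathrm{Mod}(L_nR)$ be the category of chromatic towers of $R$-modules. The functor $c:\mathrm{Mod}(R)\to\mathcal T_R$ is symmetric monoidal, with right adjoint $\lim$. As in any limit of symmetric monoidal $\infty$-categories, an object is dualizable if and only if all its components are.

**Proposition 5.2.** *Let $\mathcal M\in\mathcal T_R$ be dualizable. Suppose $\mathcal M/I_N\simeq cP$ for a perfect $R$-module $P$. Then $M=\lim\mathcal M$ is perfect, and the counit $cM\to\mathcal M$ is an equivalence.*

*Proof.* Both $c$ and $\lim$ commute with reduction modulo $I_N$, and $P$ is chromatically complete. So $M/I_N\simeq P$, and the counit is an equivalence modulo $I_N$.

Let $\mathcal D=(D_n)$ be the cofiber of the counit. By Lemma 2.2, every $D_n$ is $E(N-1)$-local. Hence $D_{n+1}\to D_n$ is an equivalence for $n\ge N-1$.

By Lemma 5.1, the unit $M\to\lim cM$ is an equivalence. The triangle identity then shows that $\lim cM\to\lim\mathcal M$ is an equivalence, so $\lim\mathcal D=0$. Since $\mathcal D$ is an eventually constant chromatic tower, $\mathcal D=0$. Thus $cM\simeq\mathcal M$.

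The module $R/I_N$ is self-dual up to a shift, so $\mathcal M^\vee/I_N$ is a shift of $c(P^\vee)$. The argument just given shows that $\mathcal M^\vee\simeq cM'$ with $M'/I_N$ perfect.

Let $\mathcal E\subset\mathrm{Mod}(R)$ be the full subcategory of modules whose reduction modulo $I_N$ is perfect. It contains $R$, $M$ and $M'$. It is closed under tensor products, since $(M_1\otimes_RM_2)/I_N$ is a retract of $M_1/I_N\otimes_RM_2/I_N$ by Lemma 2.1.

By Lemma 5.1, the symmetric monoidal functor $c$ is fully faithful on $\mathcal E$. The evaluation, the coevaluation and the triangle identities for $\mathcal M$ and $\mathcal M^\vee$ therefore lift to $M$ and $M'$. So $M$ is dualizable, that is, perfect. ∎

## 6. From $R$ to the sphere

We use the following theorem of Hopkins and Ravenel: every $E(n)$-local spectrum lies in the thick tensor ideal generated by $E(n)$. See [R2, Chapter 8] and [HSa, Theorem 5.3].

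**Proposition 6.1.** *Let $X$ be a chromatic tower with $R\otimes X\simeq cM$ in $\mathcal T_R$, where $M$ is a perfect $R$-module. Then $Y=\lim X$ is finite, and $cY\to X$ is an equivalence.*

*Proof.* Define an exact functor on spectra by $\Phi(W)=\lim_n(W\otimes X_n)$. Then $\Phi(S)=Y$ and $\Phi(R)\simeq M$. There is a natural map of $R$-modules
$$\alpha_W:R\otimes\Phi(W)\to\Phi(R\otimes W).$$
We will show that $\alpha_S$ is an equivalence.

*Step 1.* Suppose $W\otimes R$ is a free $R$-module. Then $W\otimes M$ lies in the thick subcategory generated by $W\otimes R$, so it is chromatically complete. Its $E(n)$-localization is $W\otimes R\otimes X_n$. Thus the natural map
$$W\otimes\Phi(R)\longrightarrow\Phi(W\otimes R)\tag{6.1}$$
is an equivalence. The same applies to $R\otimes W$ in place of $W$. By two-out-of-three, $\alpha_{W\otimes R}$ is an equivalence.

*Step 2.* Let $W_s=\operatorname{fib}(S\to R)^{\otimes s}$ be the Adams tower, with cofiber sequences
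$$W_{s+1}\to W_s\to W_s\otimes R .$$
The spectrum $W_s$ is $s$-connective, and $W_s\otimes R$ is a free $R$-module.

The spectra $Z$ for which $W_t\otimes Z\to Z$ is null for some $t$ form a thick tensor ideal containing $R$. This ideal contains $E(n)$, which is a retract of $R\otimes E(n)$. By Hopkins–Ravenel, it contains $X_n$. Hence $\lim_sW_s\otimes X_n=0$ for every $n$. Commuting limits gives $\lim_s\Phi(W_s)=0$.

*Step 3.* Choose $e$ such that $M$ is $e$-connective. By (6.1), $\Phi(W_s\otimes R)$ is $(s+e)$-connective. So the cofiber of $\Phi(W_t)\to\Phi(W_s)$ is $(s+e)$-connective for all $t\ge s$. By Step 2, $\Phi(W_s)$ is the sequential limit of these cofibers. It is therefore $(s+e-1)$-connective. In particular, $Y=\Phi(W_0)$ is bounded below.

By Step 1, the exact functor $W\mapsto\operatorname{cofib}\alpha_W$ vanishes on each $W_s\otimes R$. Thus $\operatorname{cofib}\alpha_S\simeq\operatorname{cofib}\alpha_{W_s}$ for every $s$. The source and target of $\alpha_{W_s}$ are both $(s+e-1)$-connective. Letting $s$ grow shows that $\alpha_S$ is an equivalence.

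*Step 4.* We now have $R\otimes Y\simeq M$. Hence
$$H\mathbb Z_{(p)}\otimes Y\simeq H\mathbb Z_{(p)}\otimes_RM,$$
so the total homology of $Y$ is finitely generated over $\mathbb Z_{(p)}$. Since $Y$ is bounded below, it is finite.

Finally, $R\otimes Y\to R\otimes X_n$ is identified with the $E(n)$-equivalence $M\to L_nM$. Since $E(n)$ is a retract of $E(n)\otimes R$, the map $Y\to X_n$ is an $E(n)$-equivalence too. ∎

**Proof of Theorem A.**

(a)⇒(c). The tower $cY$ is perfect, and $v_n^{-1}R_*L_nY=v_n^{-1}R_*Y$. The module $R_*Y$ is finitely presented, so it has finite projective dimension. This bounds the projective dimensions of its localizations.

(c)⇒(b). Lemma 3.1 with $j=0$ gives a finitely presented $R_*$-module $G$ with $v_n^{-1}R_*X_n\cong G[v_n^{-1}]$ for all $n$. For $n\ge1$ we have
$$K(n)\otimes X_n\simeq K(n)\otimes_R(R\otimes X_n)[v_n^{-1}].$$
The Künneth spectral sequence thus has the form $\operatorname{Tor}^{R_*}(K(n)_*,G)\Rightarrow K(n)_*X_n$. Fix a finite resolution of $G$ by finitely generated graded projectives. Then $r_n(X)$ is at most the total number of generators in this resolution.

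(b)⇒(a). By Proposition 4.3, the dualizable tower $R\otimes X$ satisfies the hypothesis of Proposition 5.2. Now apply Proposition 6.1.

By chromatic convergence, $c$ is fully faithful on finite spectra, with left inverse $\lim$. This gives the last assertion. ∎

## 7. Discarding low heights, and Picard groups

Fix $h\ge1$ and a finite spectrum $V$ of type $h$. Hovey [Ho, Theorem 2.1 and Corollary 2.2] shows that
$$L_{h,n}\simeq L_VL_n,\qquad L_VZ\simeq\lim_aV_a\otimes Z,$$
where $(V_a)$ is a tower of generalized Moore spectra of type $h$ with bottom cell in degree zero.

Thus $\mathrm{Sp}_{h,n}$ consists of the spectra that are both $V$-local and $E(n)$-local, and $V\otimes L_{h,n}Z\simeq V\otimes L_nZ$. Every spectrum of the form $DV\otimes Z\simeq\operatorname{map}(V,Z)$ is $V$-local, where $D$ denotes Spanier–Whitehead duality.

**Proof of Theorem C.** Dualizability and bounded rank are thick conditions, so the functor lands in the stated subcategory.

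*Full faithfulness.* The spectrum $S_p^\wedge$ is $H\mathbb F_p$-local. By the Künneth formula, $V$-acyclic spectra are $H\mathbb F_p$-acyclic, so $S_p^\wedge$ is $V$-local. The map $S\to S^\wedge_p$ is a $V$-equivalence, so $L_VS\simeq S_p^\wedge$. Chromatic convergence now gives
$$\lim_nL_{h,n}S_p^\wedge\simeq\lim_n\lim_aL_nV_a\simeq\lim_aV_a\simeq S_p^\wedge .$$
The unit $Y\to\lim_nL_{h,n}Y$ is therefore an equivalence on the thick subcategory generated by $S_p^\wedge$. This proves full faithfulness.

*Essential surjectivity.* Let $(X_n)_{n\ge h}$ be a dualizable tower of bounded rank, and put $Y=\lim X_n$. The spectra $V\otimes X_n$, extended by zero for $n<h$, form a chromatic tower. Its ranks are bounded by the Künneth formula.

Let $X_n^\vee$ be the dual of $X_n$ in $\mathrm{Sp}_{h,n}$. For $E(n)$-local $Z$, both $DV\otimes Z$ and $X_n^\vee\otimes DV\otimes Z$ already lie in $\mathrm{Sp}_{h,n}$. Hence
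$$\operatorname{map}(V\otimes X_n,Z)\simeq\operatorname{map}(X_n,DV\otimes Z)\simeq X_n^\vee\otimes DV\otimes Z .$$
This preserves sums in $Z$, so $V\otimes X_n$ is compact in $L_n\mathrm{Sp}$.

By Theorem A, $V\otimes Y$ is finite and $V\otimes Y\to V\otimes X_n$ is an $E(n)$-equivalence. The second statement says that $L_{h,n}Y\simeq X_n$. The first implies that $H_*(Y;\mathbb F_p)$ has finite total dimension. Suppose it vanishes below degree $e$.

The same argument shows that each $V_a\otimes Y$ is finite. Its mod $p$ homology vanishes below $e$, so it is $e$-connective. As a limit of $V$-local spectra, $Y$ is $V$-local. So $Y\simeq\lim_aV_a\otimes Y$ is bounded below and $p$-complete.

If $Y\ne0$, its lowest nonzero homotopy group $\pi_dY$ is derived $p$-complete. Hence $H_d(Y;\mathbb F_p)=\pi_dY/p\ne0$. Choose a map $\Sigma^dS_p^\wedge\to Y$ that is nonzero on mod $p$ homology. Its cofiber is bounded below and $p$-complete, with smaller mod $p$ homology. By induction, $Y$ lies in the thick subcategory generated by $S_p^\wedge$. ∎

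**Proof of Corollary D.** Given an element of $\lim_n\operatorname{Pic}(\mathrm{Sp}_{h,n})$, choose representatives $X_n$ and equivalences $L_{h,n}X_{n+1}\simeq X_n$. These define an invertible tower $X$. Both $X$ and its inverse are dualizable, and their ranks are $1$ by the Künneth formula.

By Theorem A or C, they come from spectra $Y$ and $Y'$. Full faithfulness gives $Y\otimes Y'\simeq S$ if $h=0$, and $(Y\otimes Y')^\wedge_p\simeq S^\wedge_p$ if $h\geq1$. So $H_*(Y;\mathbb F_p)$ is one-dimensional, and $Y$ is a sphere or a $p$-complete sphere. This proves surjectivity.

For injectivity, $K(n)_*S^d$ determines $d$ modulo $2(p^n-1)$, and $n$ can be arbitrarily large. ∎

## 8. Towers of unbounded rank

Call a finite spectrum *torsion* if it is rationally trivial. We use the periodicity theorem of Hopkins and Smith [HSm]: a finite spectrum of type $j\ge1$ has a $v_j$-self map of positive degree, and the cofiber of any iterate has type $j+1$.

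**Lemma 8.1.** *Let $T$ be a finite torsion spectrum, and let $n,e\ge0$. There is an $E(n)$-equivalence $T'\to T$ with $T'$ finite, torsion and $e$-connective.*

*Proof.* We construct maps $T=T^1\to T^2\to\dots\to T^{n+1}$ with $T^j$ of type at least $j$. If $T^j$ is zero or has type greater than $j$, put $T^{j+1}=T^j$. Otherwise, choose a $v_j$-self map $\Sigma^{d_j}T^j\to T^j$, iterated until its source is $e$-connective. Let $T^{j+1}$ be its cofiber.

The spectrum $T^{n+1}$ is $E(n)$-acyclic. The fiber $T'$ of $T\to T^{n+1}$ is a finite extension of the spectra $\Sigma^{d_j}T^j$, so it has the required properties. ∎

**Construction 8.2.** Start with a finite torsion spectrum $T_0$. Given $T_k$, put $\beta_k=\dim H_*(T_k;\mathbb F_p)$. Choose any integer $n_k\ge0$, subject only to $n_k>n_{k-1}$ when $k\geq1$. Then use Lemma 8.1 to choose an $E(n_k)$-equivalence $T_{k+1}\to T_k$ with $T_{k+1}$ finite, torsion and $(k+1)$-connective. Define
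$$Z_n=\lim_kL_nT_k .$$

Whenever $n\le n_k$, we have $Z_n\simeq L_nT_k$. So $Z$ is a perfect chromatic tower, and the map $Z\to cT_0$ is an equivalence at stages $n\le n_0$. By chromatic convergence,
$$\lim_nZ_n\simeq\lim_k\lim_nL_nT_k\simeq\lim_kT_k=0,$$
where the last equality holds because the connectivities tend to infinity. The Atiyah–Hirzebruch spectral sequence gives
$$r_{n_k}(Z)\le\beta_k .\tag{8.1}$$
Note that $n_k$ is chosen after $\beta_k$ is known.

**Proof of Theorem B.**

*Existence.* Suppose $Y$ and $Y'$ have isomorphic rational homology. Since $[Y,Y']\otimes\mathbb Q=[L_0Y,L_0Y']$, there is a rational equivalence $Y\to Y'$. Apply Construction 8.2 to its cofiber $T_0$, with $n_0\ge m$, and put
$$X=cY'\times_{cT_0}Z .$$
Then $X$ is perfect, $X_m\simeq L_mY'$, and $\lim X\simeq\operatorname{fib}(Y'\to T_0)\simeq Y$.

*Necessity.* Suppose such an $X$ exists, and let $F_n$ be the fiber of $X_n\to X_0$. It is rationally trivial, so its homotopy groups are $p$-power torsion. They are therefore naturally modules over the $p$-adic integers $\mathbb Z_p$. So are the groups $\lim_n\pi_iF_n$ and $\lim^1_n\pi_iF_n$.

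The spectrum $\lim F_n$ is the fiber of a map $Y\to X_0\simeq L_0Y'$, so its homotopy groups are countable. By the Milnor sequence, the groups $\lim_n\pi_iF_n$ and $\lim^1_n\pi_iF_n$ are countable. A countable $\mathbb Z_p$-module is torsion. Hence $\lim F_n$ is rationally trivial, and $L_0Y\simeq L_0Y'$.

*Uncountability.* Fix $T_0$ of type $m+1$. Let $\mathcal Z$ be the collection of towers obtained from it by Construction 8.2 with $n_0\ge m+1$. Each $Z\in\mathcal Z$ has $Z_m=0$, $Z_{m+1}\ne0$ and $\lim Z=0$. By Theorem A, its ranks are unbounded.

Given any sequence $Z^0,Z^1,\dots$ in $\mathcal Z$, run the construction choosing $n_k$ so that $r_{n_k}(Z^k)>\beta_k$. By (8.1), the resulting tower has a rank sequence different from that of every $Z^k$. So $\mathcal Z$ realizes uncountably many rank sequences. The towers $X\oplus Z$ therefore represent uncountably many equivalence classes, all with the required limit and $m$-th stage.

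*Small ranks along a subsequence.* Given an unbounded $f$, choose each $n_k$ so that $f(n_k)\ge\beta_k$. By (8.1), the resulting $Z\in\mathcal Z$ satisfies $r_{n_k}(Z)\le f(n_k)$ for all $k$. ∎
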